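\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\addtocounter{section}{-1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\title{\large\textbf{A PEIERLS ARGUMENT FOR LEVEL SETS OF RANDOM INTERLACEMENTS AND THE GAUSSIAN FREE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodriguez proved that the sites of $\Z^d$, $d\geq3$, at which the occupation time of random interlacements exceeds a given threshold undergo a non-trivial percolation phase transition, and that the remaining sites do as well. We give a short, self-contained proof. It includes stretched exponential decay of connectivity, percolation in slabs, and the companion result for the absolute value of the Gaussian free field. The proof is a union bound over sets built by repeated doubling. It needs no isomorphism theorem, no decoupling inequality and no local uniqueness estimate.
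\end{abstract}

\section{Introduction}

This note is about the percolation models obtained by thresholding the occupation times $(L_{x,u})_{x\in\Z^d}$ of continuous-time random interlacements at level $u\geq 0$, and the absolute value of the Gaussian free field $(\varphi_x)_{x\in\Z^d}$, in dimension $d\geq3$. Both fields have slowly decaying correlations, which defeat the usual counting of paths. Our aim is to show that the main theorem of Rodriguez \cite{Ro} on these models follows from elementary first moment bounds, once paths are replaced by suitable sparse subsets of them.

\medskip

We first state the result; the definitions are recalled in Section \ref{S:notation}. For $u,\alpha,h\geq0$, let
\begin{equation}\label{sets}
\cI^{u,\alpha}=\{x;\ L_{x,u}>\alpha\},\qquad \cV^{u,\alpha}=\{x;\ L_{x,u}\leq\alpha\},\qquad \mathcal L^{\geq h}=\{x;\ |\varphi_x|\geq h\}.
\end{equation}
A random set \emph{percolates} if the origin lies in an infinite nearest-neighbor component of it with positive probability. The critical parameters are
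\begin{equation}\label{crit}
\begin{aligned}
\alpha_*(u)&=\inf\{\alpha\geq0;\ \cI^{u,\alpha}\text{ does not percolate}\},\\
u_*(\alpha)&=\inf\{u\geq0;\ \cV^{u,\alpha}\text{ does not percolate}\},\\
\mathfrak h_*&=\inf\{h\geq0;\ \mathcal L^{\geq h}\text{ does not percolate}\}.
\end{aligned}
\end{equation}
The theorem of \cite{Ro} says that, for all $d\geq3$, $u>0$ and $\alpha\geq0$,
\begin{equation}\label{main}
0<\alpha_*(u)<\infty,\qquad 0<u_*(0)\leq u_*(\alpha)<\infty,\qquad \mathfrak h_*<\infty.
\end{equation}
It comes with two refinements:
\begin{gather}
\begin{minipage}{0.85\textwidth}
for $u>0$ and small $\alpha>0$, the set $\cI^{u,\alpha}$ almost surely has an infinite component in a thick two-dimensional slab;
\end{minipage}\label{slab}\\[1ex]
\begin{minipage}{0.85\textwidth}
annulus crossing probabilities and connectivity functions have stretched exponential decay in $\cI^{u,\alpha}$ for large $\alpha$, in $\cV^{u,\alpha}$ for large $u$, and in $\mathcal L^{\geq h}$ for large $h$.
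\end{minipage}\label{decay}
\end{gather}
We prove \eqref{main}--\eqref{decay} in Theorems \ref{T:I}, \ref{T:V} and \ref{T:sub}. The argument also shows that $\sqrt{\alpha_*(u)}-\sqrt u$ and $\sqrt{u_*(\alpha)}-\sqrt\alpha$ are bounded, see Remark \ref{R:asymp}. Uniqueness of the infinite component is a separate result of \cite{Ro}, which we neither use nor reprove.

\medskip

In \cite{Ro}, the upper bounds in \eqref{main} are transferred to the free field by Sznitman's isomorphism theorem \cite{S2}, and then proved with the decoupling inequalities of \cite{RS}. The bound $\alpha_*(u)>0$ is reduced to a theorem of R\'ath and Sapozhnikov \cite{RaSa2} on Bernoulli percolation on the interlacement. That theorem rests in turn on the local uniqueness estimate of \cite{RaSa1} and the decoupling inequalities of \cite{S4}. The bound $u_*(0)>0$ is quoted from \cite{S1,SS}.

The work closest to ours is that of R\'ath \cite{Ra}. He proved $0<u_*(0)<\infty$ without decoupling, by a union bound over the embeddings of dyadic trees of \cite{S4}. His scheme remains in use, see for instance \cite{CLN}, and we take the overall plan from it. It does not treat $\alpha>0$. Much sharper decay rates are known for $\alpha=0$, see \cite{Pr} and the references there, and we make no attempt to match them.

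\medskip

The proof has three ingredients. The first, Lemma \ref{L:peierls}, is a Peierls bound: a random set has only small components if the probability that it contains a sparse set $K$ is at most $\eps^{|K|}$. This is a stripped-down form of the tree embeddings of \cite{S4,Ra}, without renormalized lattices or nested annulus crossings. We only use that, seen from \emph{any} of its points, a large connected set has a point at any prescribed smaller distance.

The second ingredient gives $\alpha_*(u)>0$, and is where most is saved. We never show that the large pieces of the interlacement in a box are connected to each other. To build an infinite path, it is enough that each piece can be continued to the next box. We therefore split the trajectories into two colors. Any long path of one color has large capacity, so it is hit by many trajectories of the other color, and one of these goes on to the next box. That this fails in all boxes of a sparse family is a single Poisson void probability. Passing a seed from box to box goes back to \cite{GM}, and is done for Poisson clouds of walks in \cite{RR}. Independent layers of the interlacement are used to make connections in \cite{RaSa1}. Here neither an exploration nor an iteration over layers is needed.

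The third ingredient gives the upper bounds for interlacements. The occupation time of a walk, weighted by the equilibrium measure of a set in which it starts, is exactly exponential, so both tails follow from one Chernoff bound. This is a special case of the Laplace transform computed in \cite{S3}, and similar bounds appear in \cite[Section 3]{S5}. We derive it directly. Finally, for $u_*(0)>0$ we use the argument of \cite[Section 5]{Ra}, which develops an idea of \cite{SS}. It is included only to make the proof complete.

\medskip

Section \ref{S:notation} lists the standard facts that we use, and Section \ref{S:sparse} contains the Peierls bound. The three remaining sections apply it and can be read in any order. Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change between occurrences.

\section{Notation and standard facts}\label{S:notation}

We write $|\cdot|$ for the $\ell^\infty$-norm, and $B(x,r)$, $S(x,r)$ for the corresponding balls and spheres in $\Z^d$. The plane $\Z^2\times\{0\}^{d-2}$ is identified with $\Z^2$. Paths and components are nearest-neighbor ones unless they carry the prefix $*$, which allows all steps of norm $1$.

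Under $P_x$, $(X_t)_{t\geq0}$ is simple random walk started at $x$ with jump rate $1$. Its Green function $g(x,y)=\int_0^\infty P_x[X_t=y]\,dt$ is symmetric and satisfies
\begin{equation}\label{green}
c(1+|x-y|)^{2-d}\leq g(x,y)\leq C(1+|x-y|)^{2-d},
\end{equation}
see \cite[Theorem 1.5.4]{La}. For finite $A\neq\emptyset$ and $a\in A$, let $e_A(a)$ be the probability that the walk from $a$ is outside $A$ at all times from its first jump on. The total mass of $e_A$ is $\capa(A)\leq|A|$. The last exit decomposition reads
\begin{equation}\label{lastexit}
P_x[X\text{ visits }A]=\sum_{a\in A}g(x,a)e_A(a),
\end{equation}
and summing it over $x\in A$ gives
\begin{equation}\label{cap}
\frac{|A|}{\max_{a\in A}\sum_{b\in A}g(a,b)}\leq\capa(A)\leq\frac{|A|}{\min_{a\in A}\sum_{b\in A}g(a,b)}.
\end{equation}
We also use that, for all integers $R\geq1$ and $a,b\in B(0,2R)$,
\begin{equation}\label{steer}
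P_a[X\text{ visits }B(b,R)\text{ before leaving }B(0,4R)]\geq c.
\end{equation}
This follows from the invariance principle: with probability bounded below, $X_t$ stays within distance $R$ of $a+(b-a)t/R^2$ for all $t\leq R^2$.

Random interlacements \cite{S1,S3} form a translation invariant Poisson cloud of doubly infinite transient paths modulo time-shift, each with a label in $[0,\infty)$. Given the discrete paths and their labels, the holding times are independent exponential variables of mean $1$. The occupation time $L_{x,u}$ is the total time spent at $x$ by the trajectories with label at most $u$, and $\cI^u=\cI^{u,0}$ is their trace. The intensity is such that, for finite $A$,
\begin{equation}\label{poisson}
\begin{minipage}{0.85\textwidth}
the trajectories that visit $A$ and have label in a given interval of length $v$, followed from their first visit to $A$, form a Poisson process of intensity $v\sum_{a\in A}e_A(a)P_a$.
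\end{minipage}
\end{equation}
The Gaussian free field $\varphi$ is the centered Gaussian field with covariance $g$. We write $\PP$ for the law of either model.

\section{Sparse subsets of large components}\label{S:sparse}

Call a finite set $K\subset\Z^d$ \emph{sparse} if
\begin{equation}\label{sparse}
\sum_{y\in K\setminus\{x\}}\frac1{|x-y|}\leq\frac19\qquad\text{for all }x\in K.
\end{equation}
Distinct points of a sparse set are at distance at least $9$, and subsets of sparse sets are sparse. Call a random set $\cS\subseteq\Z^d$ \emph{$\eps$-rare} if
\begin{equation}\label{rare}
\PP[K\subseteq\cS]\leq\eps^{|K|}\qquad\text{for all sparse }K.
\end{equation}
We fix $\eps_0=e^{-1}41^{-2d}$ and $\rho=\log2/\log20$.

\begin{lemma}\label{L:peierls}
If $\cS$ is $\eps_0$-rare, then for all $x\in\Z^d$ and integers $L\geq1$,
\begin{equation}\label{arm}
\PP[\text{a $*$-path in $\cS$ joins $x$ to $S(x,L)$}]\leq e^{-(L/40)^\rho}.
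\end{equation}
\end{lemma}

\begin{proof}
Define families of sets by $\cK_0(x)=\{\{x\}\}$ and
\[
\cK_n(x)=\big\{K\cup K';\ K\in\cK_{n-1}(x),\ K'\in\cK_{n-1}(y)\text{ for some }y\in S(x,20^n)\big\}.
\]
Their cardinality $N_n$ satisfies $N_n\leq41^{dn}N_{n-1}^2$. Since $\sum_kk2^{-k}=2$, this gives $N_n\leq(41^{2d})^{2^n}$.

Members of $\cK_{n-1}(x)$ lie within distance $20+\dots+20^{n-1}\leq20^n/19$ of $x$, so the sets $K$ and $K'$ above are at distance at least $20^n/2$. By induction, their union has $2^n$ points, and taking the union increases each sum in \eqref{sparse} by at most $2^{n-1}\cdot2\cdot20^{-n}=10^{-n}$. As $\sum_{n\geq1}10^{-n}=1/9$, all members of $\cK_n(x)$ are sparse.

Let $n\geq0$ be minimal with $L<40\cdot20^n$. On the event in \eqref{arm}, the $*$-component $\cC$ of $x$ in $\cS$ has diameter at least $L$. For $1\leq k\leq n$ we have $L\geq2\cdot20^k$, so $\cC$ meets $S(z,20^k)$ for every $z\in\cC$. By induction on $k\leq n$, it follows that $\cC$ contains a member of $\cK_k(z)$ for every $z\in\cC$. The probability in \eqref{arm} is therefore at most $N_n\eps_0^{2^n}\leq e^{-2^n}$, and $2^n\geq(L/40)^\rho$.
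\end{proof}

\begin{corollary}\label{C:plane}
If $\cS$ is $\eps_0$-rare, then $\Z^2\setminus\cS$ almost surely has an infinite component.
\end{corollary}

\begin{proof}
If it has none, then by planar duality every box in $\Z^2$ is surrounded by a $*$-circuit in $\cS\cap\Z^2$. For infinitely many $k\geq1$, the point $(k,0)$ is then joined by a $*$-path in $\cS$ to a point at distance $k$ from it. By \eqref{arm} and the Borel--Cantelli lemma, this has probability zero.
\end{proof}

\section{Percolation of $\cI^{u,\alpha}$ for small $\alpha$}\label{S:I}

\begin{theorem}\label{T:I}
For every $u>0$ there are $R\geq1$ and $\alpha_0>0$ such that, for all $\alpha\leq\alpha_0$, the set $\cI^{u,\alpha}$ almost surely has an infinite component in $\Z^2\times[-4R,4R]^{d-2}$. In particular, $\alpha_*(u)>0$.
\end{theorem}

\begin{proof}
For an integer $R\geq1$ to be chosen and $x\in\Z^2$, let $B_x=B(Rx,R)$ and $D_x=B(Rx,4R)$, both boxes in $\Z^d$. If $K\subset\Z^2$ is sparse, the boxes $D_x$, $x\in K$, are disjoint.

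Give color $1$ to the trajectories with label in $[0,u/2]$ and color $2$ to those with label in $(u/2,u]$. The two colors are independent, and their traces satisfy $\cJ^1\cup\cJ^2=\cI^u$. For each $z\in\Z^d$ and $j\in\{1,2\}$, choose as a function of $\cJ^j$ a self-avoiding path $\gamma^j(z)$ with $R$ vertices that starts at $z$, in such a way that
\[
\gamma^j(z)\subseteq\cJ^j\quad\text{whenever }z\in\cJ^j.
\]
This is possible because all components of $\cJ^j$ are infinite. We call $x\in\Z^2$
\begin{itemize}
\item \emph{$j$-blocked} if there are $z\in B_x$ and a neighbor $y\in\Z^2$ of $x$ such that no trajectory of color $3-j$ has a segment in $D_x$ leading from $\gamma^j(z)$ to $B_y$;
\item \emph{weak} if $0<L_{z,u}\leq\alpha$ for some $z\in D_x$;
\item \emph{good} if it is neither $1$-blocked, $2$-blocked nor weak.
\end{itemize}

Let $x$ be good and let $y\in\Z^2$ be a neighbor of $x$. Since $x$ is not blocked, $\cI^u$ meets $B_y$. Moreover, each $z\in\cI^u\cap B_x$ belongs to some $\cJ^j$, so it is joined to $B_y$ inside $\cI^u\cap D_x$: follow $\gamma^j(z)$, and then the segment of the other color. Since $x$ is not weak, $\cI^u\cap D_x\subseteq\cI^{u,\alpha}$. Applying this successively along an infinite self-avoiding path of good sites produces an unbounded connected subset of $\cI^{u,\alpha}$ in the slab. By Corollary \ref{C:plane}, it suffices to make the set of sites of $\Z^2$ that are not good $\eps_0$-rare.

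\medskip
\noindent\emph{Blocked sites.} Let $K\subset\Z^2$ be sparse and non-empty. For each $x\in K$, fix $z_x\in B_x$ and a neighbor $y_x$ of $x$. Condition on $\cJ^j$ and put
\[
A=\bigcup_{x\in K}\gamma^j(z_x).
\]
Since $\gamma^j(z_x)\subseteq B(Rx,2R)$, we have $|A|=R|K|$, and the paths attached to $x\neq x'$ are at distance at least $R|x-x'|/2$. Let $a\in\gamma^j(z_x)$. We split the sum of $g(a,b)$ over $b\in A$ into the points within distance $R^{1/3}$ of $a$, the other points of $\gamma^j(z_x)$, and the points of the other paths. By \eqref{green} and \eqref{sparse},
\[
\sum_{b\in A}g(a,b)\leq CR^{2/3}+R\cdot\frac{C}{R^{1/3}}+\sum_{x'\in K\setminus\{x\}}R\cdot\frac{C}{R|x-x'|}\leq CR^{2/3}.
\]
Hence $\capa(A)\geq cR^{1/3}|K|$ by \eqref{cap}.

Consider the trajectories of color $3-j$ that, for some $x\in K$, first enter $A$ at a point of $\gamma^j(z_x)$ and then visit $B_{y_x}$ before leaving $D_x$. By \eqref{poisson} and \eqref{steer}, their number is Poisson with mean at least $cu\capa(A)$. So the probability that there is none is at most $\exp(-cuR^{1/3}|K|)$. If all sites of $K$ are $j$-blocked, then there is none for at least one of the $(4|B_0|)^{|K|}$ choices of $(z_x,y_x)_{x\in K}$. Therefore
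\begin{equation}\label{blocked}
\text{the set of $j$-blocked sites is $4(2R+1)^de^{-cuR^{1/3}}$-rare.}
\end{equation}

\noindent\emph{Weak sites.} Let $K\subset\Z^2$ be sparse and fix $z_x\in D_x$ for $x\in K$. These points are distinct. Given the discrete paths and their labels, the variables $L_{z_x,u}$ are independent, and each is either $0$ or a sum of one or more exponential variables of mean $1$. So they all lie in $(0,\alpha]$ with probability at most $\alpha^{|K|}$. Summing over the choices of the $z_x$,
\begin{equation}\label{weak}
\text{the set of weak sites is $(8R+1)^d\alpha$-rare.}
\end{equation}

Let $\eps=(\eps_0/3)^3$. By \eqref{blocked} and \eqref{weak}, we can choose first $R$ and then $\alpha_0$ so that all three sets are $\eps$-rare for $\alpha\leq\alpha_0$. If a sparse set $K$ lies in their union, then one of the $3^{|K|}$ ways of splitting $K$ into three labeled parts puts each part in the corresponding set. The largest part is sparse and has at least $|K|/3$ points. The probability of this event is thus at most $3^{|K|}\eps^{|K|/3}=\eps_0^{|K|}$, as required. The last assertion of the theorem follows by translation invariance.
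\end{proof}

\begin{remark}
Delete the sites of $\Z^d$ independently with probability $\alpha$, and call $x$ weak if $D_x$ contains a deleted site. Then \eqref{weak} still holds, and the same proof gives the site percolation statement of \cite[Theorem 1]{RaSa2}.
\end{remark}

\section{Percolation of $\cV^{u,\alpha}$ for small $u$}\label{S:V}

The estimate in this section is R\'ath's \cite[Section 5]{Ra}, restated in terms of rare sets.

\begin{theorem}\label{T:V}
For small $u>0$, the set $\cV^{u,0}\cap\Z^2$ almost surely has an infinite component. Since $\cV^{u,\alpha}\supseteq\cV^{u,0}$, it follows that $u_*(\alpha)\geq u_*(0)>0$ for all $\alpha\geq0$.
\end{theorem}

\begin{proof}
For $R\geq2$ and $x\in\Z^2$, let the frame $F_x$ consist of the $4R$ sites on the boundary of the planar square $Rx+[0,R]^2$. Frames are connected, and neighboring frames intersect. By Corollary \ref{C:plane}, it suffices to make $\cS=\{x\in\Z^2;\ F_x\cap\cI^u\neq\emptyset\}$ an $\eps_0$-rare set.

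We have $\capa(F_x)\leq4R$, and for $d=3$ also $\capa(F_x)\leq CR/\log R$ by \eqref{green} and \eqref{cap}. Let $K\subset\Z^2$ be sparse and non-empty. By \eqref{green}, \eqref{lastexit} and \eqref{sparse}, a walk started in $F_x$, $x\in K$, visits another frame indexed by $K$ with probability at most
\[
\sum_{y\in K\setminus\{x\}}C\capa(F_y)\,(R|x-y|)^{2-d}\leq\frac{C}{\log R}.
\]
Fix $R$ so that this is at most $q=\eps_0/4$. Let $M$ be the number of these frames visited by a walk started at $a\in F=\bigcup_{x\in K}F_x$. The strong Markov property gives $P_a[M\geq k]\leq q^{k-1}$, and so $E_a[(2q)^{-M}]\leq1/q$. If $K\subseteq\cS$, the values of $M$ for the trajectories with label at most $u$ that visit $F$ add up to at least $|K|$. By \eqref{poisson} and Markov's inequality,
\[
\PP[K\subseteq\cS]\leq(2q)^{|K|}e^{u\capa(F)/q}\leq\big(2q\,e^{4uR/q}\big)^{|K|}.
\]
For small $u$, this is at most $\eps_0^{|K|}$.
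\end{proof}

\section{Absence of percolation}\label{S:sub}

\begin{lemma}\label{L:tails}
Let $K\subset\Z^d$ be finite and non-empty. Then $\exp\big(-(\sqrt\alpha-\sqrt u)^2\capa(K)\big)$ is an upper bound for $\PP[K\subseteq\cI^{u,\alpha}]$ if $\alpha\geq u$, and for $\PP[K\subseteq\cV^{u,\alpha}]$ if $\alpha\leq u$.
\end{lemma}

\begin{proof}
Let $T=\int_0^\infty e_K(X_t)\,dt$, with $e_K=0$ outside $K$. For $x_0\in K$, ordering the $n$ times and applying the Markov property gives
\[
E_{x_0}[T^n]=n!\sum_{x_1,\dots,x_n\in K}\ \prod_{i=1}^ng(x_{i-1},x_i)e_K(x_i)=n!,
\]
because the expression in \eqref{lastexit} equals $1$ on $K$. So $T$ is exponential with mean $1$. By \eqref{poisson}, the variable $Z=\sum_{x\in K}e_K(x)L_{x,u}$ is a sum of a Poisson number, of mean $u\capa(K)$, of independent copies of $T$. Hence
\[
\mathbb E[e^{\lambda Z}]=\exp\Big(\frac{u\lambda}{1-\lambda}\capa(K)\Big)\qquad\text{for }\lambda<1.
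\]
For $u,\alpha>0$, take $\lambda=1-\sqrt{u/\alpha}$. In both cases, the event to be bounded implies $\lambda Z\geq\lambda\alpha\capa(K)$. The claim follows from Markov's inequality, since $u\lambda/(1-\lambda)-\lambda\alpha=-(\sqrt\alpha-\sqrt u)^2$. The case $u=0$ is trivial, and for $\alpha=0$ we use $\PP[Z=0]=e^{-u\capa(K)}$.
\end{proof}

\begin{theorem}\label{T:sub}
There is a constant $c_0=c_0(d)$ with the following property. Let $\cS$ be one of
\[
\cI^{u,\alpha}\ \text{ with }\sqrt\alpha\geq\sqrt u+c_0,\qquad
\cV^{u,\alpha}\ \text{ with }\sqrt u\geq\sqrt\alpha+c_0,\qquad
\mathcal L^{\geq h}\ \text{ with }h\geq c_0.
\]
Then $\cS$ is $\eps_0$-rare, and for all $x\in\Z^d$ and integers $L\geq1$,
\begin{equation}\label{final}
\PP\big[0\stackrel{\cS}{\longleftrightarrow}x\big]\leq e^{-(|x|/40)^\rho},\qquad
\PP\big[B(0,L)\stackrel{\cS}{\longleftrightarrow}S(0,2L)\big]\leq Ce^{-cL^\rho}.
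\end{equation}
In particular, $\alpha_*(u)\leq(\sqrt u+c_0)^2$, $u_*(\alpha)\leq(\sqrt\alpha+c_0)^2$ and $\mathfrak h_*\leq c_0$.
\end{theorem}

\begin{proof}
By \eqref{green} and \eqref{sparse}, there is $\kappa=\kappa(d)$ such that $\sum_{y\in K}g(x,y)\leq\kappa$ for all sparse $K$ and $x\in K$. Then $\capa(K)\geq|K|/\kappa$ by \eqref{cap}. By Lemma \ref{L:tails}, the first two sets are $e^{-c_0^2/\kappa}$-rare.

If $K\subseteq\mathcal L^{\geq h}$, then $\sum_{x\in K}s_x\varphi_x\geq h|K|$ for one of the $2^{|K|}$ choices of signs $s_x$. For sparse $K$, each of these sums is a centered Gaussian variable with variance at most $\kappa|K|$. So the third set is $2e^{-c_0^2/(2\kappa)}$-rare.

We define $c_0>0$ by $2e^{-c_0^2/(2\kappa)}=\eps_0$. All three sets are then $\eps_0$-rare, and Lemma \ref{L:peierls} shows that they do not percolate. It also gives \eqref{final}, the second bound after a sum over the $(2L+1)^d$ possible starting points of the crossing.
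\end{proof}

Theorems \ref{T:I}, \ref{T:V} and \ref{T:sub} together prove \eqref{main}--\eqref{decay}.

\begin{remark}\label{R:asymp}
By Corollary \ref{C:plane}, the complement of each set in Theorem \ref{T:sub} percolates. Since $\cI^{u,\alpha}$ and $\cV^{u,\alpha}$ are complementary, we obtain for all $u,\alpha\geq0$ that
\[
\big|\sqrt{\alpha_*(u)}-\sqrt u\,\big|\leq c_0\qquad\text{and}\qquad\big|\sqrt{u_*(\alpha)}-\sqrt\alpha\,\big|\leq c_0.
\]
\end{remark}

\end{document}
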